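\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\Id}{\mathbb I}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Global strong solutions of the $2D$ Beris--Edwards system:\\
a short proof by a small Sobolev exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cavaterra, Rocca, Wu and Xu on the Navier--Stokes and $Q$-tensor system in the two dimensional torus: for every value of the alignment parameter $\xi$, strong solutions are global, unique and bounded uniformly in time. The cancellation behind the energy law persists in $H^s\times H^{1+s}$ up to a commutator of size $O(s)$. A small value of $s$ therefore bounds $Q$ in $L^\infty$, and $s=1$ then bounds the solution. No logarithmic estimate is needed. The same linear estimate gives Lipschitz dependence on the data in $H^1\times H^2$ and, together with the \L ojasiewicz--Simon inequality, convergence to a single equilibrium with a rate.

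\smallskip
\noindent{\bf AMS (MOS) subject classification:} 35B40, 35B45, 35Q35, 76A15.
\end{abstract}

\section{Introduction}

This paper concerns the Beris--Edwards model \cite{BE} of a nematic liquid crystal in the torus $\T^2=\RR^2/\mathbb Z^2$. The unknowns are a velocity $u$, a pressure $P$ and an order parameter $Q$ with values in the space $S_0$ of symmetric traceless $2\times2$ matrices. They solve
\begin{align}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla P&=\lambda\nabla\cdot(\tau+\sigma),\qquad \nabla\cdot u=0,\label{NS}\\
Q_t+u\cdot\nabla Q-S(\nabla u,Q)&=\Gamma H(Q),\label{Qeq}\\
(u,Q)|_{t=0}&=(u_0,Q_0).\label{IC}
\end{align}
Since $\tr(Q^3)=0$ on $S_0$, the Landau--de Gennes energy has no cubic term. This energy and its negative gradient $H=H(Q)$ are
\begin{gather*}
\F(Q)=\int_{\T^2}\Big(\frac L2|\nabla Q|^2+f_B(Q)\Big)dx,\qquad f_B(Q)=\frac a2|Q|^2+\frac c4|Q|^4,\\
H(Q)=L\Delta Q-aQ-c|Q|^2Q.
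\end{gather*}
Write $\tilde Q=Q+\frac12\Id$, and let $D$ and $\Omega$ be the symmetric and skew parts of a matrix $A$. The coupling terms are
\begin{align*}
S(A,Q)&=(\xi D+\Omega)\tilde Q+\tilde Q(\xi D-\Omega)-2\xi\tilde Q\tr(QA),\\
\tau&=-\xi(\tilde QH+H\tilde Q)+2\xi\tilde Q\tr(QH)-L\nabla Q\odot\nabla Q,\\
\sigma&=QH-HQ.
\end{align*}
The coefficients $\nu,\lambda,\Gamma,L,c>0$ and $a,\xi\in\RR$ are arbitrary.

Let us review the closest earlier work. Paicu and Zarnescu proved global regularity in $\RR^2$ for $\xi=0$ \cite{PZ12} and for small $|\xi|$ \cite{PZ11}, by Littlewood--Paley estimates in $H^s\times H^{1+s}$. For low regularity and uniqueness of weak solutions, see \cite{DA,DAZ}. In bounded domains, local and small data results for general $\xi$ are given in \cite{ADL,HHW}, and large data in two dimensions are treated in \cite{HLLX} for $\xi=0$. The results that we reprove are due to Cavaterra, Rocca, Wu and Xu \cite{CRWX}. In $\T^2$ and for all $\xi$, they obtained unique global strong solutions, bounds uniform in time, and convergence to equilibrium.

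The difficulty is to control $\|Q\|_{L^\infty}$. The energy just fails to do so, and the maximum principle used for $\xi=0$ is not available in general. Both \cite{PZ11} and \cite{CRWX} combine a logarithmic embedding of Br\'ezis--Gallouet type with the sharp growth of the constant in $H^1\subset L^p$, and let $p$ vary with the norm of the solution. This produces a differential inequality with a double logarithm. In \cite{CRWX} it is extracted from an identity with twelve nonlinear terms. We know of no earlier proof for large data and general $\xi$ that takes another route.

Our argument rests on one observation. Up to a pressure, the stress $\tau+\sigma+L\nabla Q\odot\nabla Q$ is minus the adjoint of $S(\cdot,Q)$ applied to $H$. This is the well-known reason for the energy law \cite{PZ11,ADL,HHW}. In an $H^s$ estimate the two terms leave a single commutator, and \emph{this commutator carries a factor $s$}. For $y_s=1+\|u\|_{H^s}^2+\lambda L\|Q\|_{H^{1+s}}^2$ and $0<s\le1$ we obtain
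\[
y_s'\le C\big(1+s^4\|Q\|_{L^\infty}^4\big)\,y_1\,y_s,
\qquad s^2\|Q\|_{L^\infty}^2\le Cs\,y_s,
\]
with $C$ independent of $s$. The second inequality is just Cauchy--Schwarz, and the energy law bounds the integral of $y_1$ over unit time intervals. So Gronwall's lemma bounds $y_s$, and hence $\|Q\|_{L^\infty}$, for one small fixed $s$. It then bounds $y_1$. The linear estimate behind the first inequality also applies to the difference of two solutions. In this way it replaces two further parts of \cite{CRWX}: the appeal to weak--strong uniqueness, and the separate energy method for the convergence rate.

The idea of using a regularity exponent as the small parameter in a critical problem is not new. Constantin, Tarfulea and Vicol \cite{CTV} used a small H\"older exponent in this way for the critical SQG equation. Our commutator bound is an elementary estimate of Kato--Ponce type \cite{KP} in which the dependence on $s$ is kept. For the long-time behavior we use Simon's method \cite{Simon}, as \cite{CRWX} does. The abstract \L ojasiewicz--Simon inequality is the only result that we quote beyond textbook material, and it plays no part in existence, uniqueness or boundedness.

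Section 2 fixes the notation, derives the energy law and states the results. Section 3 proves the inequality for $y_s$. Section 4 treats well-posedness and Section 5 the long-time behavior.

\section{Preliminaries and Main Results}

\subsection{Notations}

We sum over repeated indices and write $A:B=A_{ij}B_{ij}$, $|A|^2=A:A$, $(\nabla u)_{ij}=\partial_ju_i$, $(\nabla\cdot A)_i=\partial_jA_{ij}$, $(\nabla Q\odot\nabla Q)_{ij}=\partial_iQ:\partial_jQ$ and $(\nabla Q:H)_i=\partial_iQ:H$.

Let $\Lambda=(1-\Delta)^{1/2}$, with symbol $\jb k=(1+4\pi^2|k|^2)^{1/2}$, $k\in\mathbb Z^2$. The space $H^s=H^s(\T^2)$ has inner product $(\phi,\psi)_s=(\Lambda^s\phi,\Lambda^s\psi)_{L^2}$ and norm $\|\cdot\|_s$. We use that $H^1\subset L^p$ for $p<\infty$, that $H^{1/2}\subset L^4$ and dually $L^{4/3}\subset H^{-1/2}$, and that $H^2\subset L^\infty$ is an algebra. We also use
\begin{gather}
\|\phi\psi\|_0\le C\|\phi\|_{1/2}\|\psi\|_{1/2},\qquad
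\|\phi\|_{s+1/2}^2\le\|\phi\|_s\|\phi\|_{s+1},\label{basic}\\
\|\phi\psi\|_1\le C\|\phi\|_1\|\psi\|_2.\label{module}
\end{gather}

Let $\mathbf H$ be the space of divergence free $L^2$ vector fields with zero mean, $\PP$ the orthogonal projection onto $\mathbf H$, and $\mathbf V=\mathbf H\cap H^1$. For pairs $U=(u,Q)$ and $s\ge0$ set
\[
X^s=(\mathbf H\cap H^s)\times H^{s+1}(\T^2,S_0),\qquad
\tn U_s^2=\|u\|_s^2+\lambda L\|Q\|_{s+1}^2 .
\]
Thus $X^1=\mathbf V\times H^2$. We call $U$ \emph{regular} if
\[
U\in L^2_{loc}([0,\infty);X^2)\cap H^1_{loc}([0,\infty);X^0).
\]
In that case $U\in C([0,\infty);X^1)$, and for $0\le s\le1$ the function $\tn U_s^2$ is locally absolutely continuous and obeys the usual chain rule \cite[Ch.~III, Lemma 1.2]{Temam}. Finally, $\Pi_N$ is the projection onto the Fourier modes $|k|\le N$, and $\Pi_\infty$ is the identity. \emph{Constants denoted by $C$ never depend on $s$, $N$ or $t$.}

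\subsection{Structure of the system and basic energy law}

The matrix $S(A,Q)$ is symmetric and has trace $\xi\tr A$. Hence
\[
T(Q)A=S(A,Q)-\tfrac\xi2(\tr A)\Id
\]
defines a linear map $T(Q):\RR^{2\times2}\to S_0$, and $T(Q)\nabla u=S(\nabla u,Q)$ when $\nabla\cdot u=0$. Its adjoint is
\[
T(Q)^*H=\xi(\tilde QH+H\tilde Q)-(QH-HQ)-2\xi(Q:H)Q,\qquad H\in S_0.
\]
Comparing with the definitions of $\tau$, $\sigma$ and $H$, we find
\begin{align}
\tau+\sigma&=-T(Q)^*H-L\nabla Q\odot\nabla Q+\xi(Q:H)\Id,\notag\\
L\nabla\cdot(\nabla Q\odot\nabla Q)&=L\nabla Q:\Delta Q+\tfrac L2\nabla|\nabla Q|^2
=\nabla Q:H+\nabla\big(\tfrac L2|\nabla Q|^2+f_B(Q)\big).\label{Eri}
\end{align}
Since $\PP$ annihilates gradients, \eqref{NS}--\eqref{Qeq} is the case $N=\infty$ of
\begin{equation}\label{sys}
\begin{aligned}
u_t-\nu\Delta u&=-\Pi_N\PP\big[\nabla\cdot\big(u\otimes u+\lambda T(Q)^*H_N\big)+\lambda\nabla Q:H_N\big],\\
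Q_t&=\Pi_N\big[T(Q)\nabla u-u\cdot\nabla Q\big]+\Gamma H_N,\qquad H_N=\Pi_NH(Q).
\end{aligned}
\end{equation}
Finite values of $N$ will give the approximate solutions. By a \emph{solution of \eqref{sys}} we mean a regular one with $\Pi_NU=U$. From now on, all we need to know about $T(Q)$ is that it is a polynomial of degree at most two in $Q$.

\begin{lemma}[Basic energy law]\label{energy}
Let $1\le N\le\infty$, let $U$ solve \eqref{sys}, and put $\E=\frac12\|u\|_0^2+\lambda\F(Q)$. Then
\begin{gather}
-\E'=\A:=\nu\|\nabla u\|_0^2+\lambda\Gamma\|H_N\|_0^2,\label{law}\\
\tn{U(t)}_0+\int_0^\infty\A\,dr+\int_t^{t+1}\tn U_1^2\,dr\le C,\qquad\forall\,t\ge0,\label{low}
\end{gather}
where $C$ depends only on the coefficients and on a bound for $\tn{U(0)}_0$.
\end{lemma}

\begin{proof}
Test the equations with $u$ and $-\lambda H_N$. The terms containing $T$ cancel, and so do the two terms $\lambda(u\cdot\nabla Q,H_N)_0$. Moreover $(u\otimes u,\nabla u)_0=0$ and $(Q_t,H_N)_0=(Q_t,H(Q))_0=-\frac d{dt}\F(Q)$. This proves \eqref{law}. As $c>0$, we have $f_B(Q)\ge|Q|^2-C$, which bounds the first two terms of \eqref{low}. For the third, use $L\|\Delta Q\|_0\le\|H_N\|_0+\|aQ+c|Q|^2Q\|_0\le\|H_N\|_0+C$.
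\end{proof}

\subsection{Main results}

\begin{definition}
A global strong solution of \eqref{NS}--\eqref{IC} is a pair $U=(u,Q)$ in $C([0,\infty);X^1)\cap L^2_{loc}([0,\infty);X^2)$ that satisfies \eqref{IC} and the equations \eqref{sys} with $N=\infty$.
\end{definition}

By \eqref{module} and the algebra property of $H^2$, the equations \eqref{sys} imply
\begin{equation}\label{Ut}
\tn{U_t}_0\le C_\rho\big(1+\tn U_2\big)\qquad\text{whenever }\tn U_1\le\rho .
\end{equation}
In particular, strong solutions are regular.

\begin{theorem}[Existence, uniqueness and uniform bounds]\label{main}
Let $\xi\in\RR$ and $(u_0,Q_0)\in\mathbf V\times H^2(\T^2,S_0)$. Then \eqref{NS}--\eqref{IC} has exactly one global strong solution, and
\[
\|u(t)\|_{H^1}+\|Q(t)\|_{H^2}\le C,\qquad\forall\,t\ge0.
\]
Any two such solutions satisfy
\begin{equation}\label{lip}
\tn{(U_1-U_2)(t)}_1\le Ce^{C(t-r)}\tn{(U_1-U_2)(r)}_1,\qquad 0\le r\le t.
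\end{equation}
The constants depend only on the coefficients and on a bound for the $H^1\times H^2$ norms of the initial data.
\end{theorem}

\begin{theorem}[Convergence to a single equilibrium]\label{long}
For each solution in Theorem \ref{main} there is $Q_\infty\in H^3(\T^2,S_0)$ with $H(Q_\infty)=0$ such that
\begin{equation}\label{rate}
\|u(t)\|_{H^1}+\|Q(t)-Q_\infty\|_{H^2}\le C(1+t)^{-\frac\theta{1-2\theta}},\qquad\forall\,t\ge0.
\end{equation}
Here $\theta\in(0,\frac12)$ is any exponent for which Lemma \ref{LS} holds at $Q_\infty$, and $C$ depends on $\theta$ and on the solution.
\end{theorem}

These are Theorems 2.1 and 2.2 of \cite{CRWX}, with \eqref{lip} added. Remark \ref{const} explains why the constant in \eqref{rate} has to depend on the solution.

\section{Higher-Order Energy Inequality}

We begin with three inequalities for real functions on $\T^2$. The factor $s$ in the last one drives the proof.

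\begin{lemma}\label{fourier}
There are absolute constants $C_0\ge1$ and $C$ such that, for $0<s\le1$,
\begin{align}
\|\phi\|_{L^\infty}^2&\le C_0s^{-1}\|\phi\|_{1+s}^2,\label{sup}\\
\|\phi\psi\|_s&\le C\big(\|\phi\|_{s+1/2}\|\psi\|_{1/2}+\|\phi\|_{1/2}\|\psi\|_{s+1/2}\big),\label{prod}\\
|(m\phi,\psi)_s-(\phi,m\psi)_s|&\le Cs\|m\|_{3/2}\big(\|\phi\|_{s-1/2}\|\psi\|_s+\|\phi\|_s\|\psi\|_{s-1/2}\big).\label{comm}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{sup} follows from Cauchy--Schwarz and $\sum_k\jb k^{-2-2s}\le C_0/s$.

Let $\phi^\sharp$ be the function with Fourier coefficients $|\hat\phi(k)|$. It has the same Sobolev norms as $\phi$. From $\jb k^s\le\jb{k-l}^s+\jb l^s$ we get $\|\phi\psi\|_s\le\|\psi^\sharp\Lambda^s\phi^\sharp\|_0+\|\phi^\sharp\Lambda^s\psi^\sharp\|_0$, and \eqref{basic} gives \eqref{prod}.

By convexity, $\sinh(sz)\le s\sinh z$ for $z\ge0$. With $z=|\ln(x/y)|$ this says that
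\[
|x^{2s}-y^{2s}|\le s(xy)^s\Big|\frac xy-\frac yx\Big|=s|x-y|\big(x^sy^{s-1}+x^{s-1}y^s\big),\qquad x,y>0.
\]
Take $x=\jb k$ and $y=\jb l$, so that $|x-y|\le\jb{k-l}$. The left side of \eqref{comm} is
\begin{multline*}
\Big|\sum_{k,l}\big(\jb k^{2s}-\jb l^{2s}\big)\hat m(k-l)\hat\phi(l)\overline{\hat\psi(k)}\Big|\\
\le s\int_{\T^2}\Lambda m^\sharp\,\big(\Lambda^{s-1}\phi^\sharp\,\Lambda^s\psi^\sharp+\Lambda^s\phi^\sharp\,\Lambda^{s-1}\psi^\sharp\big)dx .
\end{multline*}
Now use Cauchy--Schwarz, and apply \eqref{basic} to $\Lambda m^\sharp\,\Lambda^{s-1}\phi^\sharp$ and $\Lambda m^\sharp\,\Lambda^{s-1}\psi^\sharp$.
\end{proof}

Next we estimate the principal part of the system.

\begin{lemma}[Linear estimate]\label{linear}
Let $Z=(v,R)$ be regular, with $\Pi_NZ=Z$ and
\begin{equation}\label{lin}
\begin{aligned}
v_t-\nu\Delta v&=\Pi_N\PP\big[\lambda L\nabla\cdot(T^*\Lambda^2R)+f\big],\\
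R_t+\Gamma L\Lambda^2R&=\Pi_N\big[T\nabla v+g\big].
\end{aligned}
\end{equation}
Assume that, for a.e.\ $t$, $f\in L^2$, $g\in H^1$, and $T$ is an $H^2$ field of linear maps $\RR^{2\times2}\to S_0$. Then, for $0<s\le1$,
\[
\frac d{dt}\tn Z_s^2+2\kappa\tn Z_{s+1}^2\le Cs^4\|T\|_{3/2}^4\tn Z_s^2+C\big(\|f\|_{s-1}^2+\|g\|_s^2\big),
\]
where $\kappa,C>0$ depend only on $\nu,\lambda,\Gamma,L$.
\end{lemma}

\begin{proof}
Testing with $\Lambda^{2s}v$ and $\lambda L\Lambda^{2s+2}R$ gives
\begin{multline*}
\frac12\frac d{dt}\tn Z_s^2+\nu\|\nabla v\|_s^2+\lambda\Gamma L^2\|R\|_{s+2}^2\\
=\lambda L\big[(T\nabla v,\Lambda^2R)_s-(\nabla v,T^*\Lambda^2R)_s\big]+(f,\Lambda^{2s}v)_0+\lambda L(g,\Lambda^2R)_s .
\end{multline*}
As $v$ has zero mean, the dissipation on the left is at least $2\kappa\tn Z_{s+1}^2$, with $\kappa=\frac14\min\{\nu,\Gamma L\}$. We apply \eqref{comm} to each entry of $T$ in orthonormal bases. This bounds the bracket by
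\[
Cs\|T\|_{3/2}\tn Z_{s+1/2}\tn Z_{s+1}\le Cs\|T\|_{3/2}\tn Z_s^{1/2}\tn Z_{s+1}^{3/2}.
\]
The last two terms are at most $C(\|f\|_{s-1}+\|g\|_s)\tn Z_{s+1}$. Young's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{high}
Let $1\le N\le\infty$, let $U$ solve \eqref{sys}, and put $y_s=1+\tn U_s^2$. Then, for $0<s\le1$,
\begin{equation}\label{key}
y_s'+\kappa\tn U_{s+1}^2\le C_*\big(1+s^4\|Q\|_{L^\infty}^4\big)\,y_1\,y_s,
\end{equation}
where $C_*$ depends only on the coefficients and on a bound for $\tn{U(0)}_0$.
\end{proposition}

\begin{proof}
Write $H_N=-L\Lambda^2Q+G_N$, where $G_N=\Pi_NG(Q)$ and $G(Q)=(L-a)Q-c|Q|^2Q$. By \eqref{Eri}, $\nabla Q:\Lambda^2Q+\nabla\cdot(\nabla Q\odot\nabla Q)$ is a gradient. So $U$ solves \eqref{lin} with $T=T(Q)$ and
\begin{equation}\label{fg}
\begin{aligned}
f&=-\nabla\cdot\big(u\otimes u+\lambda L\nabla Q\odot\nabla Q+\lambda T^*G_N\big)-\lambda\nabla Q:G_N,\\
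g&=-u\cdot\nabla Q+\Gamma G_N .
\end{aligned}
\end{equation}
By \eqref{low}, $\tn U_0\le C$. Hence every fixed polynomial in $Q$ is bounded in $L^4$, and $\|\nabla Q\|_{L^4}^2\le C\|Q\|_2\le Cy_1^{1/2}$ by \eqref{basic}.

\emph{The coefficient.} Since $T$ is at most quadratic in $Q$, we have $|\nabla T|\le C(1+|Q|)|\nabla Q|$ and $|\nabla^2T|\le C(1+|Q|)|\nabla^2Q|+C|\nabla Q|^2$. Therefore
\[
\|T\|_{3/2}^4\le\|T\|_1^2\|T\|_2^2\le C\big(1+\|Q\|_{L^\infty}^4\big)y_1 .
\]

\emph{The quadratic terms.} Let $w$ be $u\otimes u$, $\nabla Q\odot\nabla Q$ or $u\cdot\nabla Q$. By \eqref{prod} and \eqref{basic}, for every $\epsilon>0$,
\[
\|w\|_s^2\le C\tn U_{1/2}^2\tn U_{s+1/2}^2\le C\tn U_1\tn U_s\tn U_{s+1}\le\epsilon\tn U_{s+1}^2+C_\epsilon y_1y_s .
\]

\emph{The bulk terms.} For a polynomial $p$, the embedding $L^{4/3}\subset H^{-1/2}$, the chain rule and H\"older's inequality with $\frac34=\frac14+\frac12$ give
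\[
\|p(Q)\|_{1/2}\le C\|p(Q)\|_{W^{1,4/3}}\le C,\qquad
\|p(Q)\|_{3/2}\le C\|p(Q)\|_{W^{2,4/3}}\le Cy_1^{1/2}.
\]
These $H^{1/2}$ and $H^{3/2}$ bounds hold for $T$ and $G(Q)$, and thus for $G_N$. By \eqref{prod} with $s=1$ and \eqref{basic},
\[
\|T^*G_N\|_1^2+\|\nabla Q:G_N\|_0^2+\|G_N\|_1^2\le Cy_1 .
\]
As $s\le1$, the bulk terms contribute at most $Cy_1$ to $\|f\|_{s-1}^2+\|g\|_s^2$.

Insert the three bounds in Lemma \ref{linear} and take $\epsilon$ small.
\end{proof}

\section{Global Strong Solutions in $2D$}

\subsection{Galerkin approximation scheme}

For finite $N$, \eqref{sys} is an ordinary differential equation with polynomial right side in the finite dimensional space $\Pi_NX^0$. Let $U^N$ be its solution with $U^N(0)=\Pi_NU_0$, where $U_0=(u_0,Q_0)$. The identity \eqref{law} holds on the interval of existence and keeps $\tn{U^N}_0$ bounded, so $U^N$ is global. Since $\tn{\Pi_NU_0}_1\le\tn{U_0}_1$, Lemma \ref{energy} and Proposition \ref{high} apply with constants independent of $N$.

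\subsection{Proof of Theorem \ref{main}}

\textbf{Uniform estimates}. We drop the index $N$. By \eqref{low} there is $M\ge1$, depending only on the coefficients and on a bound for $\tn{U_0}_1$, such that
\[
y_1(0)\le M,\qquad\int_t^{t+1}y_1\,dr\le M\quad\forall\,t\ge0 .
\]
Every closed interval of length one contains a time at which $y_1\le M$. So $[0,\infty)$ is covered by intervals $J=[t_0,t_0+1]$ with $y_1(t_0)\le M$. Fix such a $J$, and set
\[
B=Me^{2C_*M},\qquad s=\min\Big\{1,\frac{\lambda L}{2C_0B}\Big\}.
\]
We have $y_s(t_0)\le y_1(t_0)\le M$. As long as $y_s\le2B$ in $J$, \eqref{sup} gives
\[
s^2\|Q\|_{L^\infty}^2\le\frac{C_0s}{\lambda L}\,y_s\le1 .
\]
Then \eqref{key} reads $y_s'\le2C_*y_1y_s$, and Gronwall's lemma gives $y_s\le B$. By continuity, $y_s$ never reaches $2B$ in $J$. Hence $\|Q\|_{L^\infty}\le K:=1/s$ on $J$.

Now use \eqref{key} with exponent $1$. It gives $y_1\le M\exp\big(C_*(1+K^4)M\big)$ on $J$. These bounds do not depend on $J$. Integrating \eqref{key} once more, we obtain
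\begin{equation}\label{unif}
\tn{U(t)}_1^2+\int_t^{t+1}\tn U_2^2\,dr\le C,\qquad\forall\,t\ge0 .
\end{equation}

\medskip
\textbf{Passage to the limit $N\to\infty$}. By \eqref{unif} and \eqref{Ut}, $U^N$ is bounded in $L^2(0,t;X^2)\cap H^1(0,t;X^0)$ for each $t$. A subsequence converges weakly in these spaces to a regular $U$, which satisfies \eqref{unif} and $U(0)=U_0$. By the Aubin--Lions lemma \cite[Ch.~III, Theorem 2.1]{Temam}, the convergence is strong in $L^2(0,t;X^1)$. Since $Q^N$ is uniformly bounded in the algebra $H^2$, both $T(Q^N)\to T(Q)$ and $\Pi_NH(Q^N)\to H(Q)$ in $L^2(\T^2\times(0,t))$. Thus every product in \eqref{sys} has two factors that converge in this space. Testing with trigonometric polynomials, we see that $U$ solves \eqref{sys} with $N=\infty$.

\medskip
\textbf{Uniqueness and continuous dependence}. Let $U_1,U_2$ be strong solutions with $\tn{U_i}_1\le\rho$ on some time interval. Put $T_i=T(Q_i)$ and define $f_i,g_i$ by \eqref{fg}. We may omit the term $\nabla Q_i:G(Q_i)$, which is a gradient. Then $Z=U_1-U_2$ solves \eqref{lin} with $T=T_1$ and
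\[
f=f_1-f_2+\lambda L\nabla\cdot\big((T_1-T_2)^*\Lambda^2Q_2\big),\qquad
g=g_1-g_2+(T_1-T_2)\nabla u_2 .
\]
As $H^2$ is an algebra, $\|T_1\|_2\le C_\rho$ and $\|p(Q_1)-p(Q_2)\|_2\le C_\rho\tn Z_1$ for $p=T$, $G$ and $T^*G$. The differences of the quadratic terms are sums of products of $u_1-u_2$ or $\nabla(Q_1-Q_2)$, which we measure in $H^1$, with $u_i$ or $\nabla Q_i$, which we measure in $H^2$. So \eqref{module} gives
\[
\|f\|_0+\|g\|_1\le C_\rho\big(1+\tn{U_1}_2+\tn{U_2}_2\big)\tn Z_1 .
\]
Lemma \ref{linear} with $s=1$ now yields
\[
\frac d{dt}\tn Z_1^2\le C_\rho\big(1+\tn{U_1}_2^2+\tn{U_2}_2^2\big)\tn Z_1^2 .
\]
Uniqueness follows from Gronwall's lemma. Every strong solution therefore satisfies \eqref{unif}, and the same inequality gives \eqref{lip}. \qed

\section{Long-time Behavior}

We now prove Theorem \ref{long}. Let $U$ be a global strong solution, and let $\E$ and $\A$ be as in Lemma \ref{energy} with $N=\infty$.

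\subsection{An equilibrium in the $\omega$-limit set}

Since $\A$ is continuous and integrable, $\A(t_n)\to0$ along some sequence $t_n\to\infty$. By \eqref{unif} we may assume that $Q(t_n)\to Q_\infty$ weakly in $H^2$ and strongly in $H^1$. Then $H(Q_\infty)=0$, that is, $L\Lambda^2Q_\infty=G(Q_\infty)\in H^2$. So $Q_\infty\in H^4$, and $U_\infty=(0,Q_\infty)$ is a stationary strong solution of \eqref{sys}. Also $u(t_n)\to0$ in $H^1$. Therefore
\[
h(t)=\E(t)-\lambda\F(Q_\infty)
\]
decreases to zero, with $h'=-\A$. If $h$ vanishes at some time, then $\A=0$ and $U=U_\infty$ from that time on, and \eqref{rate} is clear. We assume from now on that $h>0$.

\subsection{Convergence to equilibrium}

We use the abstract \L ojasiewicz--Simon inequality in the form of \cite[Theorem 1]{FM}. Let $Y$ be a Banach space embedded continuously and densely in a Hilbert space, and let $\Phi:Y\to\RR$ be analytic. Suppose that $\Phi'(y_*)=0$ and that $\Phi''(y_*):Y\to Y^*$ is Fredholm of index zero. Then there are $\theta\in(0,\frac12]$ and $C$ such that $|\Phi(y)-\Phi(y_*)|^{1-\theta}\le C\|\Phi'(y)\|_{Y^*}$ for $y$ near $y_*$.

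\begin{lemma}\label{LS}
There are $\theta\in(0,\frac12)$ and $\beta,C>0$ such that
\[
|\F(Q)-\F(Q_\infty)|^{1-\theta}\le C\|H(Q)\|_{-1}
\]
for all $Q\in H^1(\T^2,S_0)$ with $\|Q-Q_\infty\|_1<\beta$.
\end{lemma}

\begin{proof}
On $Y=H^1(\T^2,S_0)$ the functional $\F$ is a continuous polynomial, hence analytic, and $\F'=-H$. Its Hessian $L\Lambda^2-G'(Q_\infty)$ is an isomorphism $H^1\to H^{-1}$ plus a compact operator. So the quoted theorem applies. We may decrease $\theta$ because $\F$ is locally bounded.
\end{proof}

By \eqref{unif}, $\|Q(t)-Q_\infty\|_1^2\le C\|Q(t)-Q_\infty\|_0$. Hence there is $\delta>0$ such that the lemma applies whenever $\|Q(t)-Q_\infty\|_0\le\delta$. At such times, as $2(1-\theta)>1$ and $\|u\|_0$ is bounded,
\begin{equation}\label{hA}
h^{1-\theta}\le C\big(\|u\|_0^{2(1-\theta)}+\|H(Q)\|_0\big)\le C\A^{1/2}.
\end{equation}
By \eqref{sys}, \eqref{unif} and \eqref{hA}, at the same times,
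\begin{equation}\label{length}
\|Q_t\|_0\le C\A^{1/2}\le Ch^{\theta-1}\A=-C_1(h^\theta)' .
\end{equation}
Choose $t_*$ among the $t_n$ so that $\|Q(t_*)-Q_\infty\|_0+C_1h(t_*)^\theta<\delta$. Integrating \eqref{length} shows that $\|Q(t)-Q_\infty\|_0$ cannot reach $\delta$ after $t_*$. So \eqref{hA} and \eqref{length} hold on $[t_*,\infty)$. Integrating \eqref{length} from $t$ to $t_n$ and letting $n\to\infty$, we get
\begin{equation}\label{L2}
\|Q(t)-Q_\infty\|_0\le C_1h(t)^\theta,\qquad\forall\,t\ge t_* .
\end{equation}

\subsection{Convergence rate}

The decay of $h$ is obtained as in \cite{HJ}. By \eqref{hA}, $(h^{2\theta-1})'=(1-2\theta)h^{2\theta-2}\A\ge1/C$ on $[t_*,\infty)$, so that
\[
h(t)\le C(1+t-t_*)^{-\frac1{1-2\theta}},\qquad\forall\,t\ge t_* .
\]
Let $Z=U-U_\infty$. The identity $L\Lambda^2(Q-Q_\infty)=-H(Q)+G(Q)-G(Q_\infty)$ and the $L^\infty$ bound on $Q$ give
\[
\tn Z_1^2\le C\big(\A+\|Q-Q_\infty\|_0^2\big).
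\]
Apply \eqref{lip} to $U$ and $U_\infty$ between the times $r$ and $t+1$, square, and average over $r\in[t,t+1]$. Using $\int_t^\infty\A\,dr=h(t)$ and \eqref{L2}, we find for $t\ge t_*$
\[
\tn{Z(t+1)}_1^2\le C\int_t^{t+1}\tn Z_1^2\,dr\le C\big(h(t)+h(t)^{2\theta}\big)\le C(1+t-t_*)^{-\frac{2\theta}{1-2\theta}} .
\]
On $[0,t_*+1]$, $\tn Z_1$ is bounded by \eqref{unif}. This proves \eqref{rate} and Theorem \ref{long}. \qed

\begin{remark}\label{const}
The constant in \eqref{rate} depends on the coefficients, the norms of the data, the constants of Lemma \ref{LS} and the time $t_*$. Such a time also enters the proof in \cite{CRWX}, although the statement there lists only the coefficients and the norms of $u_0$, $Q_0$ and $Q_\infty$. The following example shows that these norms do not suffice.

Let $-4\pi^2L<a<0$. For $Q=p(x_1,t)\operatorname{diag}(1,-1)$ the stress is diagonal and depends only on $x_1$ and $t$, so its divergence is a gradient. Thus $(0,Q)$ is a solution whenever $p_t=\Gamma(Lp''-ap-2cp^3)$. Testing the stationary equation with $p''$ and using Poincar\'e's inequality shows that the only steady states are $0$ and $\pm p_*$, where $p_*=\sqrt{-a/(2c)}$.

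Let $p^{\alpha,\epsilon}$ start from $\alpha\cos2\pi x_1+\epsilon$. The solution $p^{\alpha,0}$ is odd under $x_1\mapsto x_1+\frac12$, so it tends to $0$. For $\epsilon>0$ the difference $p^{\alpha,\epsilon}-p^{\alpha,0}$ is positive by comparison, and its mean would grow exponentially if $p^{\alpha,\epsilon}$ also tended to $0$. Hence $p^{\alpha,\epsilon}\to p_*$. Now let $\epsilon\downarrow0$ and $\alpha\to1$ with $\|Q_0\|_{H^2}$ fixed. If \eqref{rate} held for this family with a single constant, then \eqref{lip} would force $p^{1,0}\to p_*$, a contradiction.
\end{remark}

\end{document}
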